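\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{fact}[defn]{Fact}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{expl}[defn]{Example}

\newcommand{\de}{\mathcal{D}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\vp}{\varphi}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\st}{{}^{*}}

\title{Flexible ultrafilters and free amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

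\begin{document}

\begin{abstract}
Malliaris and Shelah showed that a flexible ultrafilter which is good for the random graph realizes positive types in formulas with the pseudo-nfcp, and so saturates their theories built from hypergraph sequences. We determine which flexible ultrafilters saturate $T$ for every unstable theory $T$ with quantifier elimination and free amalgamation in a countable relational language. The answer depends on a single invariant, the dimension in which amalgamation first fails. This follows from a local theorem for a property much weaker than the pseudo-nfcp, whose hypotheses on the ultrafilter are necessary and sufficient. We also find the necessary and sufficient hypothesis for the pseudo-nfcp itself, where flexibility gives way to a strictly weaker localization property.
\end{abstract}

\maketitle

In \cite{MS}, Malliaris and Shelah attach a simple rank one theory $T(\mch)$ to each suitable sequence $\mch$ of finite hypergraphs, and isolate a property of its edge relation, the pseudo-nfcp. Their main result \cite[Theorem 4.3]{MS} says that a regular ultrafilter which is flexible and good for the random graph realizes positive $\vp$-types whenever $\vp$ has this property. So to a flexible ultrafilter, all the $T(\mch)$ look like the random graph, although theories of this kind occupy continuum many classes in Keisler's order \cite{MS1167}. In this paper we ask how far this collapse extends, and how much flexibility it needs.

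The $T(\mch)$ belong to a much larger family, the theories with quantifier elimination and free amalgamation in a countable relational language. Each such theory $T$ has a \emph{degree} $r \in \{2,3,\dots,\infty\}$, which records up to which dimension amalgamation problems can be solved. We prove that if $T$ is unstable, \emph{a flexible ultrafilter is good for $T$ if and only if it is good for the generic $r$-uniform hypergraph with no $(r+1)$-clique}, read as the random graph when $r = \infty$ (Theorem \ref{t:class}). The saturation of the $T(\mch)$ is an instance of the case $r = \infty$.

Behind this is a local theorem, valid in any theory. We define a property of formulas called $r$-gluing, and show that \emph{an ultrafilter realizes positive types in all formulas with $r$-gluing if and only if it is flexible and good for that same hypergraph} (Theorem \ref{t:main}). For $r = \infty$ the hypotheses are exactly those of \cite[Theorem 4.3]{MS}. The conclusion covers the pseudo-nfcp, and also some non-low formulas and all theories with disjoint $n$-amalgamation for every $n$.

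For the pseudo-nfcp alone, flexibility is more than is needed. We show that \emph{the conclusion of \cite[Theorem 4.3]{MS} holds for an ultrafilter $\de$ on $\lambda$ if and only if $\lcf(\omega,\de) \geq \lambda^+$ and $\de$ has a localization property} (Theorem \ref{t:loc}). All three theorems are proved in ZFC.

That higher amalgamation matters in Keisler's order goes back to \cite{MS1050}. The closest work in this direction is Ulrich's \cite{U-amalg}, which builds particular ultrafilters that are good for theories with a given amount of amalgamation and not for the clique-free hypergraphs of lower arity; see also \cite{MS1218}. Those constructions separate theories. Here we prove implications, which must hold for every flexible ultrafilter however it was built.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Theories with free amalgamation} \label{s:theories}

We begin with the theories, and with the one piece of finite combinatorics we shall need.

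\begin{conv}
Theories are complete and countable and have infinite models, and $\mon$ is the monster model. Variables and parameters may be finite tuples unless we say otherwise. Results of \cite{MS} are cited by their numbers in the arXiv version.
\end{conv}

\begin{defn}
Suppose $T$ eliminates quantifiers in a relational language. Let $\mcc = \mcc(T)$ be the class of finite structures, including the empty one, which embed in models of $T$. Call $T$ a \emph{free amalgamation theory}\footnote{Conant \cite{Conant} uses this name for a more general axiomatic notion.} if whenever $F_1, F_2 \in \mcc$ agree on their intersection, their union, with no further instances of relations, is in $\mcc$.
\end{defn}

The language may be infinite, so $T$ need not be $\aleph_0$-categorical. By quantifier elimination, if $F \subseteq F'$ are in $\mcc$ then any embedding of $F$ in $\mon$ extends to $F'$. Call a structure \emph{irreducible} if any two distinct points of it occur together in some instance of a relation.

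\begin{obs} \label{o:irr}
If $T$ is a free amalgamation theory and all irreducible substructures of the finite structure $F$ are in $\mcc$, then $F \in \mcc$.
\end{obs}

\begin{proof}
By induction on $|F|$. If $a,b$ witness that $F$ is not irreducible, then $F$ is the free amalgam of $F \setminus \{a\}$ and $F \setminus \{b\}$.
\end{proof}

\begin{defn}
For $n \geq 2$, an \emph{$n$-problem} consists of a finite set $C$, the base, a set $\sigma$ of $n$ further points, and for each $v \in \sigma$ a structure in $\mcc$ with domain $(C \cup \sigma) \setminus \{v\}$, any two of which agree on their intersection. A \emph{solution} is a common extension in $\mcc$ with domain $C \cup \sigma$. Say that $T$ has \emph{$n$-amalgamation} if every $n$-problem has a solution.

The \emph{degree} of a free amalgamation theory is the least $r \geq 2$ such that $(r+1)$-amalgamation fails, or $\infty$ if there is none.
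\end{defn}

This is disjoint $n$-amalgamation, see for instance \cite{Kruckman}, with a base allowed. A free amalgamation theory of degree $r$ has $n$-amalgamation for all finite $n$ with $2 \leq n \leq r$.

\begin{expl}
\emph{For $2 \leq r < \omega$ let $T_{[r]}$ be the theory of the generic $r$-uniform hypergraph with no clique on $r+1$ points.\footnote{This is $T_{r+1,r}$ in \cite{U-amalg}, and $T_{r,r-1}$ in \cite{MS1050}.} The forbidden clique gives an $(r+1)$-problem with no solution. An $n$-problem with $n \leq r$ is solved by adding no edges, since a new clique would contain $\sigma$ and so would have an edge containing $\sigma$. Thus $T_{[r]}$ has degree $r$. Let $T_{[\infty]}$ be $\trg$, the theory of the random graph, which has degree $\infty$.}
\end{expl}

\begin{expl} \label{e:template}
\emph{We recall the theories of \cite[\S 1]{MS}. A template $\mch$ of arity $k \geq 2$ is a sequence of finite sets $H_n$ with symmetric relations $E_n \subseteq H_n^k$ containing all tuples with a repetition. It is required that for some $f$ tending to infinity, with $1 \leq f(n) \leq |H_n|$, any $f(n)$ tuples from $H_n^{k-1}$ have a common $E_n$-neighbor. The universal theory $T_0(\mch)$ has unary predicates $Q_\eta$, which assign to each element a \emph{leaf} in $\prod_n H_n$ by naming its initial segments. It also has a $k$-uniform hypergraph $R$, whose edges are allowed only on tuples whose leaves form an $E_n$-edge at every level $n$.}

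\emph{By \cite[\S 2]{MS}, $T_0(\mch)$ has a model completion $T(\mch)$, which is complete, eliminates quantifiers and is simple of rank one. It is unstable, as $R$ is unconstrained within a leaf. Each axiom of $T_0(\mch)$ concerns one point or one edge, so every problem is solved by adding no edges. Thus $T(\mch)$ is a free amalgamation theory of degree $\infty$. The same is true of the theories of \cite{MS1167}.}
\end{expl}

In these examples one may always delete edges. In general one may not, and a problem may only have solutions which add relations. This is the difficulty in the next lemma, which passes from simplices to more complicated shapes.

\begin{defn}
A \emph{complex} on a finite set $B$ is a nonempty family $K$ of subsets of $B$, called faces, which is closed under subsets. For $2 \leq r \leq \infty$, call $K$ \emph{$r$-determined} if each minimal non-face has fewer than $r$ elements.
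\end{defn}

\begin{fact}[Ne\v{s}et\v{r}il and R\"odl \cite{NR}; see also \cite{EHN}] \label{f:nr}
Consider a class of finite structures in a finite relational language, closed under isomorphism, substructure and free amalgamation. For any linearly ordered members $\Gamma_0, \Gamma_1$ and any $c < \omega$, there is a linearly ordered member $\Gamma$ such that every $c$-coloring of the ordered copies of $\Gamma_0$ in $\Gamma$ is constant on those inside some ordered copy of $\Gamma_1$.
\end{fact}

\begin{lemma} \label{l:key}
Suppose $T$ eliminates quantifiers in a relational language, and either
\begin{enumerate}
\item[(a)] $r = \infty$ and $T$ has $n$-amalgamation for all $n \geq 2$, or
\item[(b)] $r < \infty$ and $T$ is a free amalgamation theory of degree at least $r$.
\end{enumerate}
Let $F \in \mcc$ have domain $B$, let $x \notin B$, and let $K$ be an $r$-determined complex on $B$. For $w \in K$ let $F_w \in \mcc$ have domain $w \cup \{x\}$ and extend $F \rstr w$, and suppose $F_{w'} \subseteq F_w$ whenever $w' \subseteq w$. Then $F$ and all the $F_w$ have a common extension in $\mcc$ with domain $B \cup \{x\}$.
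\end{lemma}

\begin{proof}
We use induction on the number of non-faces. If $B \in K$ there is nothing to prove. Otherwise let $\sigma$ be a minimal non-face and let $\sigma^+ = \sigma \cup \{x\}$, so $T$ has $|\sigma^+|$-amalgamation. In case (a), let $F_\sigma$ solve the problem given by $F \rstr \sigma$ and the $F_{\sigma \setminus \{v\}}$, and apply the inductive hypothesis to $K \cup \{\sigma\}$.

In case (b) we must add more faces at once, so as to stay $r$-determined. Let $K'$ consist of the sets which contain no minimal non-face of $K$ other than $\sigma$. It is $r$-determined, and
\[ K' \setminus K = \{ \sigma \cup w : w \in L \}, \quad \mbox{where } L = \{ w \subseteq B \setminus \sigma : \sigma \cup w \in K' \}. \]
If $w \in L$ and $v \in \sigma$ then $(\sigma \setminus \{v\}) \cup w \in K$. So we have a problem $P_w$ with base $w$ and points $\sigma^+$, whose structures are
\[ P^x_w = F \rstr (\sigma \cup w), \qquad P^v_w = F_{(\sigma \setminus \{v\}) \cup w} \quad (v \in \sigma). \]
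It suffices to find solutions $S_w$ of $P_w$, for $w \in L$, which are \emph{coherent}, meaning that $S_{w'} \subseteq S_w$ when $w' \subseteq w$. We can then set $F_{\sigma \cup w} = S_w$ and apply the inductive hypothesis to $K'$.

Give the set of structures on $w \cup \sigma^+$ the product topology. Since $\mcc$ is defined by the universal part of $T$, the solutions of $P_w$ form a closed, hence compact, subset. So it suffices to fix a finite sublanguage $\tau$ and find solutions whose $\tau$-reducts are coherent.

Call a finite graph $\Gamma$ with a map $\pi : \Gamma \to B \setminus \sigma$ a \emph{cover} if $\pi$ maps each clique of $\Gamma$, including each singleton, injectively onto a member of $L$. Take $\Gamma$ disjoint from $\sigma^+$, and extend $\pi$ by the identity on $\sigma^+$. For $v \in \sigma^+$ define a structure $P^v_\Gamma$ on $(\Gamma \cup \sigma^+) \setminus \{v\}$ as follows. A relation holds of a tuple when its entries from $\Gamma$ form a clique $u$, possibly empty, and the relation holds of the $\pi$-image of the tuple in $P^v_{\pi[u]}$.

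An irreducible substructure of $P^v_\Gamma$ meets $\Gamma$ in a clique $u$, so it embeds in $P^v_{\pi[u]}$. Hence $P^v_\Gamma \in \mcc$ by \ref{o:irr}. These structures agree on intersections, so they form a $|\sigma^+|$-problem with base $\Gamma$. Fix a solution. For each clique $u$, restricting it to $u \cup \sigma^+$ and applying $\pi$ gives a solution $S(u)$ of $P_{\pi[u]}$, and $S(u') \subseteq S(u)$ when $u' \subseteq u$. Color $u$ by the $\tau$-reduct of $S(u)$. The number of colors is bounded independently of $\Gamma$.

It remains to choose $\Gamma$. Name the fibers of $\pi$ by unary predicates. The covers are then closed under substructure and free amalgamation, since a clique in a free amalgam lies on one side. Let $\Gamma_1$ be the disjoint union of cliques $u_w$, for $w \in L$, with $\pi[u_w] = w$. Fix a linear order of $B$, and order $\Gamma_1$ so that $\pi$ is nondecreasing. Then cliques of $\Gamma_1$ with the same image are isomorphic as ordered structures.

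Applying \ref{f:nr} once for each nonempty $w \in L$, we obtain a cover $\Gamma$ which, whatever the coloring, contains a copy of $\Gamma_1$ on which the color of a clique depends only on its image. Working in this copy, let $S_w = S(u_w)$. If $w' \subseteq w$, the restriction of $S_w$ to $w' \cup \sigma^+$ is $S(u')$ for the clique $u' \subseteq u_w$ with image $w'$. So it has the same $\tau$-reduct as $S_{w'}$, as required.
\end{proof}

\section{A gluing property} \label{s:gluing}

By compactness of the space of types, \cite[Definition 3.1]{MS} may be restated as follows.

\begin{defn} \label{d:pnfcp}
$(T,\vp(x,y))$ has the \emph{pseudo-nfcp} if for each $s < \omega$, the set defined by $\exists x \vp(x,y)$ has a finite partition into $\emptyset$-definable pieces such that the consistency of $\{ \vp(x,a_i) : i < s \}$ depends only on the sequence of pieces containing the $a_i$.
\end{defn}

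This forbids any interaction between the parameters. It fails already for $R(x,y) \land \neg R(x,z)$ in the random graph, and for any formula with a consistent instance which divides. Our replacement asks for consistency only when the instances come from complete types which fit together. Recall that for $M \preceq M'$, a type $p \in S(M')$ is an \emph{heir} of $p \rstr M$ if whenever $\theta(x,b,m) \in p$ with $m$ from $M$, there is $b'$ from $M$ with $\theta(x,b',m) \in p$.

\begin{defn} \label{d:glue}
Let $2 \leq r \leq \infty$. Say that $(T,\vp(x,y))$ has \emph{$r$-gluing} if the following holds. Suppose $K$ is an $r$-determined complex on a finite $B \subseteq \mon$, and for $w \in K$ we have a countable $M_w \preceq \mon$ and a complete type $p_w(x)$ over $M_w$ such that:
\begin{enumerate}
\item $w \subseteq M_w$, and $M_v \subseteq M_w$ when $v \subseteq w$;
\item $p_v$ and $p_w$ agree on $M_v \cap M_w$, for all $v,w \in K$;
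\item each $p_w$ is an heir of $p_\emptyset$.
\end{enumerate}
Then the set
\[ \Sigma = \bigcup_{w \in K} \{ \vp(x,a) \in p_w : a \mbox{ is a tuple from } w \} \]
is consistent.
\end{defn}

The property gets stronger as $r$ grows. For $r = \infty$ there is no restriction on $K$.

\begin{claim} \label{c:pnfcp}
If $(T,\vp)$ has the pseudo-nfcp, or $\vp$ is stable, then $(T,\vp)$ has $\infty$-gluing.
\end{claim}

\begin{proof}
In the first case let $c$ realize $p_\emptyset$. Each $\vp(x,a) \in \Sigma$ has a solution with the same type as $c$ over $\emptyset$, so $\vp(c,a')$ holds for some $a'$ with the same type as $a$. The instances $\vp(x,a')$ are jointly consistent, hence by \ref{d:pnfcp} so is $\Sigma$.

In the second case let $\delta(y)$, over $M_\emptyset$, define the $\vp$-part of $p_\emptyset$. By (3), $\delta(a)$ holds for each $\vp(x,a) \in \Sigma$. Any finitely many instances with parameters satisfying $\delta$ are consistent, as this is true in $M_\emptyset$.
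\end{proof}

\begin{claim} \label{c:free}
If $T$ and $r$ are as in Lemma $\ref{l:key}$, then $(T,\vp(x,y))$ has $r$-gluing for every $\vp$ in which $x$ is a single variable.
\end{claim}

\begin{proof}
If $p_\emptyset$ contains some $x = m$, then $m$ realizes every $p_w$. Otherwise, by (3), no $p_w$ contains a formula $x = b$. So $p_w \rstr w$ describes a structure $F_w \in \mcc$ on $w \cup \{x\}$. Apply Lemma \ref{l:key} with $F$ the structure induced on $B$, and embed the result in $\mon$ over $B$. By quantifier elimination, the image of $x$ realizes every $p_w \rstr w$.
\end{proof}

Gluing is also compatible with a great deal of dividing. The next example is modelled on the usual non-low theories, see \cite{U-low}.

\begin{expl} \label{e:nonlow}
\emph{Let $M$ consist of the points of $\omega \times \omega$, with predicates $P_k = \{k\} \times \omega$, together with all finite sets of points which have at most $k$ elements in each $P_k$. Include the membership relation, let $T = \operatorname{Th}(M)$, and let $\vp(x,y)$ be $y \in x$. For each $t$, the theory says that $t$ points lie in a common set if and only if, for each $k < t$, at most $k$ of them are in $P_k$.}

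\emph{This pair has $\infty$-gluing. In the context of \ref{d:glue}, fix $k$ and let $m_1,\dots,m_j$ list the $m \in P_k(M_\emptyset)$ with $\vp(x,m) \in p_\emptyset$, so $j \leq k$. No instance of $\vp(x,y) \land P_k(y) \land \bigwedge_i y \neq m_i$ is in $p_\emptyset$, so by (3) none is in any $p_w$. Thus at most $k$ parameters of $\Sigma$ lie in $P_k$. As this holds for each $k$, $\Sigma$ is consistent.}
\end{expl}

\section{Ultrafilters and internal sets} \label{s:uf}

\begin{conv}
From now on $\de$ is a regular ultrafilter on $I$, $|I| = \lambda \geq \aleph_0$, and \emph{small} means of size at most $\lambda$. We say $\de$ is \emph{good for $T$} if $M^I/\de$ is $\lambda^+$-saturated for all $M \models T$. We say it is \emph{good for $(T,\vp)$} if these ultrapowers realize every small consistent set of positive instances of $\vp$.
\end{conv}

We work in the $\de$-ultrapower of a large enough $(H(\chi),\in)$, and write $\st X$ for $X^I/\de$. This ultrapower is $\aleph_1$-saturated, so countable sequences extend to internal ones. By regularity, each small subset of an internal set $X$ lies in a hyperfinite subset of $X$. We use overspill freely: an internal property of all standard integers holds of all integers up to some nonstandard one.

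Recall that $\de$ is \emph{flexible} if for each nonstandard integer $\langle n_t : t \in I \rangle/\de$ there are $X_\alpha \in \de$, for $\alpha < \lambda$, with each $t$ in at most $n_t$ of them. The condition $\lcf(\omega,\de) \geq \lambda^+$ means that every small set of nonstandard integers has a nonstandard lower bound.

\begin{fact}[see \cite{mm4}, and {\cite[4.2 and the proof of 4.6]{MS}}] \label{f:uf} \emph{ }
\begin{enumerate}
\item $\de$ is good for $\trg$ if and only if, for every infinite $X$, any two disjoint small subsets of $\st X$ are separated by an internal set.
\item If $\de$ is good for some unstable theory, it is good for $\trg$.
\item If $\de$ is good for some non-low or non-simple theory, it is flexible.
\end{enumerate}
\end{fact}

If $\de$ is good for $\trg$ then $\lcf(\omega,\de) \geq \lambda^+$: separate $\omega$ from the given nonstandard integers and use overspill.

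\begin{obs} \label{o:flex}
If $\de$ is flexible and $n$ is nonstandard, every small set lies in an internal set with at most $n$ elements. Conversely, if this holds for all nonstandard $n$ and all small subsets of $\st\omega$, then $\de$ is flexible.
\end{obs}

\begin{proof}
Given $\{a_\alpha : \alpha < \lambda\}$, take the set whose $t$-th coordinate is $\{ a_\alpha[t] : t \in X_\alpha \}$. For the converse let $\langle W_\alpha : \alpha < \lambda \rangle$ regularize $\de$. Choose $a_\alpha[t] \in \omega$ to be distinct for the finitely many $\alpha$ with $t \in W_\alpha$. If $Y$ contains all the $a_\alpha$ and $|Y[t]| \leq n_t$ for all $t$, let $X_\alpha = \{ t \in W_\alpha : a_\alpha[t] \in Y[t] \}$.
\end{proof}

Part (3) of the next claim is a case of Malliaris' locality theorem \cite{mm1}.

\begin{claim} \label{c:lcf}
Suppose $\lcf(\omega,\de) \geq \lambda^+$.
\begin{enumerate}
\item If $A$ is small, $Z$ is a countable intersection of internal sets, and $A \subseteq Z$, then $A \subseteq Y \subseteq Z$ for some internal $Y$.
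\item A small partial type in $\st M$ which is an increasing union of realized types $p_n$, $n < \omega$, is realized.
\item If $\de$ is good for $(T,\vp(x,y))$ whenever $x$ is a single variable, it is good for $T$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Write $Z = \bigcap_{n<\omega} Z_n$ and extend the $Z_n$ to an internal sequence. Each $a \in A$ lies in $Z_n$ for all $n$ up to some nonstandard $n_a$. Let $m$ be nonstandard and below all the $n_a$, and let $Y = \bigcap_{n \leq m} Z_n$.

(2) Let $c_n$ realize $p_n$, and extend to an internal sequence. Each formula of the type holds of $c_n$ for all large standard $n$, hence for all small enough nonstandard $n$. So one nonstandard $n$ works for all of them.

(3) Given a complete $1$-type $p$ over a small set, list the formulas having an instance in $p$ as $\theta_i(x,y_i)$, $i < \omega$, with disjoint tuples $y_i$. Let $p_n$ consist of the instances of $\theta_0,\dots,\theta_n$ in $p$. It is realized, by goodness for $\bigwedge_{i \leq n} \theta_i$. Apply (2).
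\end{proof}

The following property is the counterpart, for ultrafilters, of a failure of $(r+1)$-amalgamation. For an $r$-tuple $z$, let $z^i$ denote $z$ with its $i$-th entry deleted.

\begin{defn}
For $2 \leq r < \omega$, call $\de$ \emph{$r$-reducing} if whenever $X$ is internal, $A \subseteq X$ is small, and $U$ is internal with $A^r \subseteq U \subseteq X^r$, there is an internal $G$ with $A^{r-1} \subseteq G \subseteq X^{r-1}$ such that for all $z \in X^r$,
\[ z^1,\dots,z^r \in G \implies z \in U. \]
Every $\de$ counts as $\infty$-reducing.
\end{defn}

\begin{claim} \label{c:reduce}
Suppose $r < \infty$ and $\de$ is $r$-reducing. Let $X$ be internal, $A \subseteq X$ small, $1 \leq s < \omega$, and $U \subseteq X^s$ an internal set containing $A^s$. Then there is an internal $G \supseteq A^{r-1}$ such that for all $w \subseteq X$, if $w^{r-1} \subseteq G$ then $w^s \subseteq U$.
\end{claim}

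\begin{proof}
By induction on $s$. If $s < r$, let $G$ consist of the tuples whose first $s$ entries form a member of $U$.

Suppose $s \geq r$. Let $X_1 = X^{s-r+1}$ and $A_1 = A^{s-r+1}$. Let $U_1$ be the set of $(y_1,\dots,y_r) \in X_1^r$ such that $y_1$, followed by the first entries of $y_2,\dots,y_r$, belongs to $U$. Let $G_1 \subseteq X_1^{r-1}$ be given by the definition of $r$-reducing for $X_1, A_1, U_1$. Let $U'$ be the set of $v \in X^{s-1}$ such that every member of $X_1^{r-1}$ built from entries of $v$ is in $G_1$. Then $U'$ is internal and contains $A^{s-1}$.

By the inductive hypothesis it suffices to check that $w^{s-1} \subseteq U'$ implies $w^s \subseteq U$. Write $z \in w^s$ as ${y_1}^\frown \langle z_2,\dots,z_r \rangle$, and for $i \geq 2$ let $y_i \in X_1$ be the constant tuple with value $z_i$. After deleting any one $y_i$ from $(y_1,\dots,y_r)$, at most $s-1$ elements of $w$ are mentioned, so the result is in $G_1$. Hence $(y_1,\dots,y_r) \in U_1$, that is, $z \in U$.
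\end{proof}

The next lemma is in the spirit of Ulrich's theorem that the clique-free hypergraphs are minimal among theories admitting certain patterns \cite{U-card}.

\begin{lemma} \label{l:nec}
Let $T$ be a free amalgamation theory of degree $r < \infty$. Then $T$ is unstable, and any $\de$ which is good for $T$ is $r$-reducing.
\end{lemma}

\begin{proof}
Fix a problem with no solution, with base $C$ and points $x,a_1,\dots,a_r$. Let $F$ be its structure omitting $x$, and $F_i$ its structure omitting $a_i$. The $F_i$ alone form an $r$-problem with base $C \cup \{x\}$. Let $S$ solve it, and let $F^+$ be $S$ with $x$ removed. Then $F^+$ and $F$ agree on every subset omitting some $a_i$. They are not equal, since $S$ does not solve the original problem.

Given a finite nonempty $X$ and $U \subseteq X^r$, define a structure $F(X,U)$ on $C \cup (\{1,\dots,r\} \times X)$. For $z \in X^r$, make $C \cup \{ (i,z_i) : 1 \leq i \leq r \}$ a copy of $F^+$ if $z \in U$ and of $F$ otherwise, with $(i,z_i)$ in the role of $a_i$. Add no other relations. These copies agree on their intersections, and each irreducible substructure lies in one of them. So $F(X,U) \in \mcc$ by \ref{o:irr}. An atomic formula on which $F$ and $F^+$ differ detects whether $z \in U$. As $U$ is arbitrary and $r \geq 2$, $T$ has the independence property.

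Over a copy of $F$ in $\mon$, the quantifier-free types of $x$ in $F_1,\dots,F_r$ have no common realization. Choose formulas $\theta_1,\dots,\theta_r$ from these respective types with no common solution. By quantifier elimination this does not depend on the copy. Let $M \models T$ be $\aleph_1$-saturated and embed each $F(X,U)$ in $M$. Since $\theta_i$ does not mention $a_i$, its instance over the copy indexed by $z$ depends only on $z^i$; write it as $\theta_i(x;z^i)$. Then:
\begin{enumerate}
\item[(i)] if $z \notin U$, the formulas $\theta_i(x;z^i)$, $1 \leq i \leq r$, have no common solution;
\item[(ii)] if $A_0 \subseteq X$ and $A_0^r \subseteq U$, the formulas $\theta_i(x;u)$, for $1 \leq i \leq r$ and $u \in A_0^{r-1}$, have a common solution.
\end{enumerate}
For (ii), add a point to $F(A_0,A_0^r)$ which extends each of the indexed copies of $F^+$ to a copy of $S$. The result is in $\mcc$, again by \ref{o:irr}.

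Now let $X$, $A$, $U$ be as in the definition of $r$-reducing. Shrinking $X$, we may assume it is hyperfinite, and we may assume it is nonempty. By \L o\'s' theorem there are parameters in $\st M$ for which (i) and (ii) hold internally. By (ii), the small set $\{ \theta_i(x;u) : 1 \leq i \leq r,\ u \in A^{r-1} \}$ is consistent. Let $c$ realize it. By (i),
\[ G = \{ u \in X^{r-1} : \theta_i(c;u) \mbox{ holds for all } i \} \]
is as required.
\end{proof}

\section{Saturation via flexibility} \label{s:flex}

We can now prove the local theorem. By Claim \ref{c:pnfcp}, the implication (b)$\Rightarrow$(a) for $r = \infty$ contains \cite[Theorem 4.3]{MS}. As in that proof, flexibility is used only at the end, to reduce the number of instances below a nonstandard bound. The main work is to place the given type inside an internal set of formulas which is finitely consistent.

\begin{theorem} \label{t:main}
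Let $2 \leq r \leq \infty$. For a regular ultrafilter $\de$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\de$ is good for every pair $(T,\vp)$ with $r$-gluing.
\item[(b)] $\de$ is flexible and good for $T_{[r]}$.
\item[(c)] $\de$ is flexible, good for $\trg$, and $r$-reducing.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By \ref{c:free}, $\de$ is good for $R(x,y) \land \neg R(x,z)$ in $\trg$. As every infinite set carries a model of $\trg$, this gives the separation property of \ref{f:uf}(1). So $\lcf(\omega,\de) \geq \lambda^+$, and $\de$ is good for $T_{[r]}$ by \ref{c:free} and \ref{c:lcf}(3).

For flexibility, let $M$ be as in Example \ref{e:nonlow}. If $n$ is nonstandard and $A \subseteq \st\omega$ is small, then $\{ (n,a) \in x : a \in A \}$ is consistent in $\st M$. A realization gives an internal set of size at most $n$ containing $A$. Apply \ref{o:flex}.

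(b)$\Rightarrow$(c). By \ref{f:uf}(2) and Lemma \ref{l:nec}.

(c)$\Rightarrow$(a). Suppose $(T,\vp)$ has $r$-gluing, $M \models T$, $N = \st M$, and $\{ \vp(x,a) : a \in P \}$ is small and consistent in $N$. We regard $N$ as an elementary submodel of $\mon$. Fix countably many Skolem functions for $M$. They induce internal functions on $N$, and hulls are taken with respect to these. Types remain in the language of $T$.

\emph{Step 1: an internal candidate for the type.} Let $A$ be the hull of the entries of the tuples in $P$, so $A$ is small. Extend our formulas to a complete type $p$ over $A$. By closing off under witnesses, find a countable hull $M_\emptyset \subseteq A$ such that $p$ is an heir of $p \rstr M_\emptyset$. For each formula $\theta(x,y)$ without parameters, \ref{f:uf}(1) gives an internal $S_\theta \subseteq N^{|y|}$ such that for $a$ from $A$,
\[ a \in S_\theta \iff \theta(x,a) \in p. \]
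For any finite $w \subseteq N$, let $M_w$ be the hull of $M_\emptyset \cup w$. Let $p_w$ contain, for each $\theta$ and each $a$ from $M_w$, the formula $\theta(x,a)$ if $a \in S_\theta$ and its negation otherwise. Call $w$ \emph{sound} if $p_w$ is consistent, hence a complete type, and is an heir of $p_\emptyset = p \rstr M_\emptyset$. Subsets of sound sets are sound. Finite subsets $w$ of $A$ are sound, since for them $p_w = p \rstr M_w$.

\emph{Step 2: soundness is a countable conjunction of internal conditions.} For $s \geq 1$ let $Z_s$ be the set of $z \in N^s$ whose entries form a sound set $w$. Each tuple from $M_w$ has the form $t(z)$ for one of countably many tuples of terms $t$ with parameters in $M_\emptyset$. Consistency of $p_w$ says that for each finite list of pairs $(\theta_i,t_i)$,
\[ \exists x \bigwedge_i \big( \theta_i(x,t_i(z)) \leftrightarrow t_i(z) \in S_{\theta_i} \big). \]
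Being an heir says that $(t(z),m) \notin S_\theta$ for all $t$, whenever $m$ is from $M_\emptyset$ and $p_\emptyset$ contains no formula $\theta(x,b,m)$. Each of these countably many conditions on $z$ is internal. So $Z_s$ is a countable intersection of internal sets, and it contains $A^s$.

\emph{Step 3: a family of the right shape.} If $r = \infty$, let $\mcg$ be the family of all sound sets. Suppose $r < \infty$. By \ref{c:lcf}(1) choose internal sets $U_s$ with $A^s \subseteq U_s \subseteq Z_s$, and let $G_s$ be given for $U_s$ by \ref{c:reduce}. Let
\[ \mcg = \{ w \subseteq N : w \mbox{ is finite and } w^{r-1} \subseteq G_s \mbox{ for all } s \geq 1 \}. \]
In both cases $\mcg$ consists of sound sets, is closed under subsets, and contains all finite subsets of $A$. Moreover, for finite $B \subseteq N$ the complex $\{ w \in \mcg : w \subseteq B \}$ is $r$-determined. Indeed, when $r < \infty$, a finite set outside $\mcg$ has a subset of size at most $r-1$ outside $\mcg$.

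\emph{Step 4: realizing the type.} Let $Z$ be the set of $a \in S_\vp$ whose entries form a member of $\mcg$. It contains $P$ and is a countable intersection of internal sets. Given finitely many tuples $a$ from $Z$, let $B$ be the set of all their entries. The models $M_w$ and types $p_w$, for $w \in \mcg$ with $w \subseteq B$, satisfy the hypotheses of \ref{d:glue}. So the corresponding instances $\vp(x,a)$ have a common solution.

By \ref{c:lcf}(1) choose an internal $Y$ with $P \subseteq Y \subseteq Z$. The internal statement ``any $n$ or fewer instances of $\vp$ with parameters in $Y$ have a common solution'' is true for all standard $n$, hence for some nonstandard $n$. By \ref{o:flex}, $P$ lies in an internal subset of $Y$ with at most $n$ elements. A common solution for that subset realizes our type.
\end{proof}

\begin{cor} \label{c:disjoint}
Suppose $T$ eliminates quantifiers in a relational language and has $n$-amalgamation for all $n \geq 2$. Then every flexible $\de$ which is good for $\trg$ is good for $T$.
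\end{cor}

\begin{proof}
By \ref{c:free}, Theorem \ref{t:main} and \ref{c:lcf}(3).
\end{proof}

For free amalgamation theories, the upper and lower bounds meet in every degree.

\begin{theorem} \label{t:class}
Let $T$ be an unstable free amalgamation theory of degree $r$, $2 \leq r \leq \infty$, and let $\de$ be a flexible regular ultrafilter. The following are equivalent.
\begin{enumerate}
\item[(a)] $\de$ is good for $T$.
\item[(b)] $\de$ is good for $T_{[r]}$.
\item[(c)] $\de$ is good for $\trg$ and is $r$-reducing.
\item[(d)] $\de$ is good for every free amalgamation theory of degree at least $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (a) and (b) implies (c), by \ref{f:uf}(2) and Lemma \ref{l:nec}. Next, (c) implies (d) by \ref{c:free}, Theorem \ref{t:main} and \ref{c:lcf}(3). Finally, (a) and (b) are instances of (d).
\end{proof}

Flexibility cannot be dropped here, since the theories of \cite{MS1167} all have degree $\infty$. In the next corollary, which extends \cite[Corollary 4.6]{MS} for the $T(\mch)$, $\tlf$ is Keisler's order and $\oplus$ is the disjoint sum of theories.

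\begin{cor} \label{c:chain}
Let $T_*$ be non-low or non-simple. Let $T$, $T'$ be unstable free amalgamation theories of degrees $r \geq r'$.
\begin{enumerate}
\item[(a)] $T \tlf T_*$ if and only if $T_{[r]} \tlf T_*$. In particular $T \tlf T_*$ if $r = \infty$.
\item[(b)] $T \oplus T_* \tlf T' \oplus T_*$. So for fixed $T_*$, these sums form a chain in Keisler's order.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{f:uf}, an ultrafilter which is good for $T_*$ is flexible and good for $\trg$. An ultrafilter is good for a sum exactly when it is good for both summands. Apply Theorem \ref{t:class}.
\end{proof}

Under the large cardinal hypothesis used in \cite{MS}, we can also say exactly which of our theories are reached by the original hypotheses.

\begin{concl} \label{c:exact}
Assume there is a supercompact cardinal. A free amalgamation theory $T$ has degree $\infty$ if and only if every flexible regular ultrafilter which is good for $\trg$ is good for $T$.
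\end{concl}

\begin{proof}
One direction is \ref{c:disjoint}. Suppose $T$ has degree $r < \infty$. By \cite[Conclusion 4.8]{MS}, there is a flexible $\de$ which is good for $\trg$ and not for $T_{[r+1]}$. By \ref{l:nec} and \ref{t:class}, $\de$ is not good for $T$.
\end{proof}

\section{The pseudo-nfcp and localization} \label{s:loc}

The example which forced flexibility in Theorem \ref{t:main} involves dividing, so it does not have the pseudo-nfcp. In this section we find what the pseudo-nfcp alone requires. Flexibility covers a small set by an internal set of prescribed nonstandard size. It turns out to be enough to cover a small set of sequences one coordinate at a time. The definition is an analogue, for ultrapowers, of Bartoszy\'nski's localization of reals by slaloms \cite{Bart}.

\begin{defn} \label{d:loc}
$\de$ has the \emph{localization property} if for every $g : \omega \to \omega \setminus \{0\}$, every small $A \subseteq \st(\prod_n g(n))$ and every nonstandard $m$, there is an internal $Y$ with $A \subseteq Y \subseteq \st(\prod_n g(n))$ such that
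\[ | \{ \rho(n) : \rho \in Y \} | \leq n+1 \quad \mbox{for all } n \in \st\omega \mbox{ with } n \geq m. \]
\end{defn}

Flexible ultrafilters have this property, by \ref{o:flex}. To connect it to formulas we use sequences of complexes.

\begin{defn}
A \emph{profile} $\Delta$ is a sequence of complexes $\Delta_n$ on finite nonempty sets $V_n$, each containing all singletons, such that for each $s$, all but finitely many $\Delta_n$ contain all sets of size at most $s$. Let $V = \prod_n V_n$. A set $Y \subseteq V$ \emph{fits at $n$} if $\{ \rho(n) : \rho \in Y \} \in \Delta_n$, and \emph{fits} if it fits at every $n$. We use the same words for internal $Y \subseteq \st V$ and $n \in \st\omega$.

Say that $\de$ \emph{handles} $\Delta$ if every small $A \subseteq \st V$ whose finite subsets fit lies in an internal set which fits.
\end{defn}

\begin{claim} \label{c:profile}
$\de$ handles all profiles if and only if $\lcf(\omega,\de) \geq \lambda^+$ and $\de$ has the localization property.
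\end{claim}

\begin{proof}
Suppose $\de$ handles all profiles. Given $g$, $A$, $m$ as in \ref{d:loc}, let $\Delta_n$ consist of the subsets of $g(n)$ of size at most $n+1$. Let $\rho'$ be $\rho$ with its values below $m$ changed to $0$. The finite subsets of $\{ \rho' : \rho \in A \}$ fit, so this set lies in an internal $Y'$ which fits. Then $Y = \{ \rho : \rho' \in Y' \}$ witnesses localization.

For the lower cofinality, let $\Delta_n$ consist of the proper subsets of $\{0,\dots,n+1\}$. Let $\rho_{n,i}$ have value $i$ at $n$ and $0$ elsewhere. Given a small set $J$ of nonstandard integers, consider
\[ A = \{ \rho_{n,i} : i \leq n < \omega \} \cup \{ \rho_{n,n+1} : n \in J \}. \]
Its finite subsets fit, since at a standard $n$ the value $n+1$ is never taken. Let $Y \supseteq A$ be internal and fit. By overspill there is a nonstandard $m$ with $\rho_{n,i} \in Y$ for all $i \leq n \leq m$. Then $\rho_{n,n+1} \notin Y$ for $n \leq m$, so $m$ is a lower bound for $J$.

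Conversely, assume the two conditions. Let $\Delta$ be a profile and $A \subseteq \st V$ a small set whose finite subsets fit. For standard $n$ the finite set $W_n = \{ \rho(n) : \rho \in A \}$ is in $\Delta_n$. The sequence $\langle W_n : n < \omega \rangle$ has a canonical extension to $\st\omega$, which also consists of faces. By overspill and the hypothesis on $\lcf$, there is a nonstandard $m$ such that $\rho(n) \in W_n$ for all $\rho \in A$ and $n < m$. So $A$ lies in an internal set which fits at all $n < m$.

Choose $0 = m_0 < m_1 < \cdots$ such that $\Delta_n$ contains all sets of size at most $s+1$ when $n \geq m_s$. Grouping the coordinates into the blocks $[m_s,m_{s+1})$ identifies $V$ with $\prod_s g(s)$ for some $g$. The largest $s_*$ with $m_{s_*} \leq m$ is nonstandard. By localization, $A$ lies in an internal set which takes at most $s+1$ values on the $s$-th block for each $s \geq s_*$. This set fits at all $n \geq m$. The intersection of the two internal sets fits.
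\end{proof}

\begin{theorem} \label{t:loc}
For a regular ultrafilter $\de$ on $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\de$ is good for every pair $(T,\vp)$ with the pseudo-nfcp.
\item[(b)] $\de$ is good for $(T(\mch),R(x,y))$ for every template $\mch$ of arity $2$.
\item[(c)] $\lcf(\omega,\de) \geq \lambda^+$ and $\de$ has the localization property.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). These pairs have the pseudo-nfcp by \cite[Claim 3.4]{MS}.

(b)$\Rightarrow$(c). By \ref{c:profile} it suffices to handle a given profile $\Delta$. Let $H_n$ be the disjoint union of $V_n$ and $\Delta_n \times \{0,\dots,n\}$. Let the symmetric relation $E_n$ consist of all loops, all pairs from the second part, and the pairs $v,(W,i)$ with $v \in W$. A subset of $H_n$ has a common neighbor if and only if its intersection with $V_n$ is in $\Delta_n$. So this is a template $\mch$: take $f(n)$ to be the largest $t \leq n+1$ such that $\Delta_n$ contains all sets of size at most $t$.

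In an $\aleph_1$-saturated $M \models T(\mch)$, choose for each $\rho \in V$ an element $a_\rho$ with leaf $\rho$. If $Y \subseteq V$ and the $a_\rho$, $\rho \in Y$, have a common $R$-neighbor, then its leaf shows that $Y$ fits. Conversely, if $Y$ is finite and fits, the axioms of $T_0(\mch)$ allow a common neighbor, so $M$ contains one.

Now if the finite subsets of a small $A \subseteq \st V$ fit, then $\{ R(x,a_\rho) : \rho \in A \}$ is consistent in $\st M$. If $c$ realizes it, the internal set $\{ \rho \in \st V : R(c,a_\rho) \}$ contains $A$ and fits.

(c)$\Rightarrow$(a). Let $M \models T$, and let $X$ be the set defined in $M$ by $\exists x \vp(x,y)$, which we may assume nonempty. Let $V_n$ be the set of nonempty pieces in the partition given by \ref{d:pnfcp} for $n$ instances. Let $\pi : X \to V$ send each parameter to its sequence of pieces. Put $W \subseteq V_n$ in $\Delta_n$ if there is no minimal inconsistent set of exactly $n$ instances whose parameters all lie in pieces from $W$.

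Such a minimal set has $n \geq 2$. Its parameters lie in $n$ distinct pieces, since otherwise replacing one parameter by another would give a smaller inconsistent set. So $\Delta_n$ contains all singletons and all sets of size less than $n$, and $\Delta$ is a profile. We claim that for finite $P \subseteq X$,
\[ \{ \vp(x,a) : a \in P \} \mbox{ is consistent} \iff \pi[P] \mbox{ fits}. \]
Indeed, a minimal inconsistent subset of size $n$ shows that $\pi[P]$ does not fit at $n$. Conversely, if $\pi[P]$ does not fit at $n$, we may replace the parameters of a witnessing set by members of $P$ from the same pieces, and the set stays inconsistent.

By \L o\'s' theorem the equivalence holds for hyperfinite subsets of $\st X$. Let $P \subseteq \st X$ be the parameters of a small positive $\vp$-type. By \ref{c:profile}, $\pi[P]$ lies in an internal $Y$ which fits. Choose a hyperfinite $P'$ with $P \subseteq P' \subseteq \pi^{-1}[Y]$. A common solution for $P'$ realizes the type.
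\end{proof}

\begin{cor}
$\de$ is good for all the theories $T(\mch)$, of all arities, if and only if it is good for $\trg$ and has the localization property. In ZFC there is such a $\de$ which is not flexible.
\end{cor}

\begin{proof}
Necessity follows from \ref{f:uf}(2) and Theorem \ref{t:loc}. For sufficiency we follow the reduction in \cite[Corollary 4.4]{MS}. By quantifier elimination and \ref{c:lcf}(2), it is enough to realize small consistent sets made up of one formula $Q_\eta(x)$, inequalities $x \neq a$, and positive and negative instances of $R$.

The formula $Q_\eta(x) \land R(x,y)$ has the pseudo-nfcp, because for $s$ instances a common $E_n$-neighbor exists automatically at all but finitely many levels $n$. So some $c$ satisfies $Q_\eta$ and the positive instances. By \ref{f:uf}(1) there is an internal family $S$ of $(k-1)$-element sets which contains the positive parameters and none of the negative ones. Let $B$ be a hyperfinite set containing all the parameters. Since edges may be deleted in models of $T_0(\mch)$, by \L o\'s' theorem there is $c' \notin B$ in $Q_\eta$ whose neighbors among the subsets of $B$ are exactly those neighbors of $c$ which lie in $S$. This $c'$ is as required.

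Finally, Ulrich \cite{U-low} shows in ZFC that there is a regular ultrafilter which is good for all low theories and is not flexible. The $T(\mch)$ are low, being simple of rank one.
\end{proof}

\begin{disc}
\emph{Malliaris and Shelah ask whether there are incomparable simple non-low theories \cite[4.7]{MS}. Corollary \ref{c:chain} shows that none arise by adding free amalgamation theories to a fixed non-low theory, but we do not settle the question. Two limits of our results should be noted. First, the converse in \ref{c:exact} uses a supercompact cardinal, only in order to have a flexible ultrafilter which distinguishes $T_{[r+1]}$ from $\trg$. Second, Theorem \ref{t:main} gives an upper bound for any theory, but we matched it with a lower bound only under free amalgamation, which was used in \ref{l:key}(b) and \ref{l:nec}. Is every unstable simple theory whose only forking comes from equality equivalent, for flexible ultrafilters, to some $T_{[r]}$?}
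\end{disc}

\end{document}
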